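\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\quad}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Detection of Sparse Dependence with Arbitrary Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection of a small fraction $\eps$ of dependent observations in a sample of size $n$ whose other observations have independent coordinates. The dependent component has a Gaussian copula with correlation $\rho$. Its marginals are unknown and need not be related to those of the main component. With two variables we find the minimax rate for every $\rho\in(0,1]$: detection is possible or not according as $n\eps^2\rho^4\log(e/\bar\sigma)$ is large or small, where $\bar\sigma^2=\max(1-\rho,1/n)$. A single rank test attains this rate. The sparse regime thus shrinks to a logarithmic window, and the number of observations needed to reveal an arbitrary increasing relationship is of exact order $\sqrt{n/\log n}$. With $D\ge3$ variables a sparse regime reappears, and we find its detection boundary. Finally, up to a logarithmic factor, no copula at all can be detected from fewer than $n^{1/D}$ dependent observations.
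\end{abstract}

\section{Introduction}
An effect is rare when it touches a vanishing fraction of the sample. Since the work of Ingster \cite{ingster} and of Donoho and Jin \cite{DJ}, such effects have been studied through two-component mixtures whose small weight $\eps$ tends to zero as the sample size $n$ grows. For fully specified components the theory is now quite general \cite{CW,kotekal}. Its central finding is a sparse regime, in which a suitable test detects contamination polynomially below the usual limit $n^{-1/2}$.

Arias-Castro, Huang and Verzelen \cite{AHV} took up the case where the effect is a positive dependence between two variables. They found a sparse regime there too. They also showed that part of it survives when the marginals are unknown, with a rank test that works for $\eps=n^{-\beta}$, $\beta<3/4$. Their model gives the two components the same marginals. This is not expected in the main application, the reproducibility of high-throughput experiments. There, Li et al.\ \cite{LBHB} give the dependent component its own location and scale, and Zhao et al.\ \cite{ZCL} take it to be stochastically larger.

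In this paper we assume no relation between the two sets of marginals, and we determine what can then be detected. The answer is very different from that of \cite{AHV}, and it depends sharply on the number of variables.

\subsection{Bivariate Model}
We observe $n$ iid draws from
\begin{equation}\label{model}
H=(1-\eps)P+\eps Q,\qquad 0<\eps\le 1/2,
\end{equation}
where $P$ is a product distribution and $Q$ has the Gaussian copula with correlation $\rho\in(0,1]$. Subscripts denote marginals. The marginals $P_1,P_2,Q_1,Q_2$ are continuous and otherwise arbitrary. The model of \cite{AHV} is the special case $Q_1=P_1$, $Q_2=P_2$. When $\rho=1$, $Q$ is any distribution with continuous marginals carried by an increasing curve. We test
\begin{equation}\label{problem}
\cH_0:\ H\text{ is a product of continuous distributions}\qquad\text{versus}\qquad \cH_1:\ H\text{ is as in \eqref{model}}.
\end{equation}
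Given $(\eps,\rho)$, the risk of a test is its largest probability of Type I error plus its largest probability of Type II error, both over the unknown marginals. Define
\[
\sigma:=\sqrt{1-\rho},\qquad \bar\sigma:=\sigma\vee n^{-1/2},\qquad \omega:=\rho^4\log(e/\bar\sigma).
\]
Our main result (Theorems \ref{thm:lower} and \ref{thm:upper}) is that the minimax risk tends to $1$ when $n\eps^2\omega\to0$ and to $0$ when $n\eps^2\omega\to\infty$. The upper bound comes from combining two rank tests, and needs no knowledge of $(\eps,\rho)$.
\begin{itemize}
\item The {\em rectangle test} looks for a rectangle whose empirical mass is far from the product of its marginal masses. It is a variant of a classical test \cite{BKR}.
\item The {\em chain test} bins the data in a grid and multiplies centered counts along increasing sequences of cells. It sums these products with weights that treat all scales alike. The statistic is a polynomial whose degree is of order $\log(1/\bar\sigma)$.
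\end{itemize}
In the parameterization of \cite{AHV}, with $\eps=n^{-\beta}$, the result reads as follows.
\begin{enumerate}
\item {\em Weak dependence.} When $\rho=n^{-\gamma}$, the detection boundary is $\gamma=(1/2-\beta)/2$. With shared marginals it is $\gamma=1/2-\beta$.
\item {\em Strong dependence.} When $\rho=1-n^{-\gamma}$ for any $\gamma>0$, or $\rho=1$, the threshold is $\eps\asymp(n\log n)^{-1/2}$, and the risk falls from $1$ to $0$ within a constant factor. In particular, no test has power when $\beta>1/2$. The upper bound holds for every $Q$ that is close enough to monotone, whatever its copula.
\end{enumerate}
The logarithm has a simple origin. In an $N\times N$ grid, an increasing curve meets about $N$ cells and shifts their standardized counts by about $\sqrt n\,\eps$, whatever $N$ is. Each dyadic scale between $\bar\sigma$ and $1$ therefore carries the same information, and we show that these contributions add up.

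When $\rho=1$ the problem is to detect an increasing curve among random points. The natural test counts the largest number of points on one curve \cite{ADHT}. Under the null this number is about $2\sqrt n$ \cite{romik}, so the chain test detects increasing subsequences much shorter than those which occur by chance.

The closest work in method concerns a directed path of length $m$ with elevated mean $\mu$ in a Gaussian lattice. Arias-Castro et al.\ \cite{ACHZ} and Chatterjee and Zeitouni \cite{CZ} showed that it can be detected if $\mu\gg(\log m)^{-1/2}$, and cannot if $\mu\ll(\log m)^{-1}(\log\log m)^{-1/2}$. We borrow two ideas from that work. One is to use multiscale unpredictable paths \cite{BPP,HM} as a prior. The other is to test with a polynomial, and ours is modeled on a functional used by Berger and Lacoin \cite{BL} for directed polymers. The standard predictability bound would give $\log^2 n$ in place of $\log n$ in our lower bound. We obtain the exact order through a sharper multi-point estimate, applied to a path that is not Lipschitz and is repaired afterwards.

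\subsection{Multivariate Model}
With $D\ge3$ variables we keep \eqref{model} and \eqref{problem}, where now $Q$ has the Gaussian copula with all correlations equal to $\rho$. When $\eps=n^{-\beta}$ and $\rho=1-n^{-\gamma}$, Theorems \ref{thm:lowerD} and \ref{thm:upperD} show that the detection boundary is
\begin{equation}\label{boundaryD}
\beta=\min\Big\{\frac12+\frac{(D-2)\gamma}{4},\ 1-\frac1D\Big\},
\end{equation}
and that a rank test attains it. So three replicates of an experiment allow detection in the sparse regime, while two do not. The limit $1-1/D$ is universal: no copula, even a known one, can be detected beyond it.

\section{Bivariate Model}
We first give the lower bound and then analyze the two tests. A sequence of tests is called asymptotically powerless if the limit inferior of its risk is at least $1$. The parameters $\eps$ and $\rho$ may depend on $n$. The letters $c,C$ denote positive constants that depend at most on the dimension and may change from line to line.

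\subsection{The likelihood ratio test}
\begin{thm}\label{thm:lower}
In the bivariate model, every test is asymptotically powerless when $n\eps^2\omega\to0$. There is a constant $c>0$ such that, if $\rho\to1$, this remains true when $n\eps^2\omega\le c$, even if $P$ is known.
\end{thm}

\begin{proof}
Fix one null distribution and a prior on the alternative, and let $L$ be the resulting likelihood ratio. Every test has risk at least $1-\frac12\E_0|L-1|\ge1-\frac12(\E_0L^2-1)^{1/2}$. For a single alternative, $\E_0L^2=(1+\chi^2)^n$, where $\chi^2$ is the divergence for one observation. Passing to subsequences, we may assume that $\rho$ converges.

\step{Weak dependence ($\rho\to0$).}
We choose the marginals so as to cancel the first-order effect of the correlation. Densities and norms are relative to the standard normal distribution. Let $a^2=\rho/(1-\eps)$, $b=(1-\eps)a$ and $h(x)=x\,\IND{|x|\le1/(2a)}$. Let $Q$ be the bivariate normal with standard marginals and correlation $\rho$, with density $q$. Let $P$ have density $(1+ah(x))(1-ah(y))$. As the null distribution take the density $(1+bh(x))(1-bh(y))$, which is at least $1/4$. The density of $H$ differs from the latter by
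\[
\eps\,\big(q(x,y)-1-\rho\,h(x)h(y)\big).
\]
Mehler's formula gives $\|q-1-\rho xy\|_2^2=\rho^4/(1-\rho^2)$. Also $\|xy-h(x)h(y)\|_2\le2\|x-h(x)\|_2\le Ca^2$. Hence $\chi^2\le C\eps^2\rho^4=o(1/n)$.

\step{Moderate dependence (limit in $(0,1)$).}
With shared marginals, $\chi^2=\eps^2\rho^2/(1-\rho^2)=o(1/n)$, as in \cite{AHV}.

\step{Strong dependence ($\rho\to1$).}
We start in any dimension $D\ge2$, for later use. Let $Z$ be normal with standard marginals and all correlations $\rho$. Let $Q^0$ be the law of $(\Phi(Z_l/\sqrt D))_{l\le D}$. It has the required copula, and its marginal densities are at most $\sqrt D$. If $\sigma>0$, the density of $Z$ is at most
\[
C\sigma^{1-D}\exp\big(-|z_\perp|^2/4\sigma^2-|z|^2/2D\big),
\]
where $z_\perp$ is the component of $z$ orthogonal to the diagonal. The factor $\exp(-|z|^2/2D)$ cancels with the Jacobian, and $|z_\perp|^2\ge(z_l-z_1)^2/2$. So the density of $Q^0$ is at most
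\begin{equation}\label{gaussband}
C\sigma^{1-D}\exp\big(-\max_l(t_l-t_1)^2/8\sigma^2\big).
\end{equation}
If $N$ is the power of two in $[1/\sigma,2/\sigma)$, this is at most
\begin{equation}\label{band}
CN^{D-1}\exp\big(-2DN\max_l|t_l-t_1|\big).
\end{equation}

Now let $D=2$. If $\sigma\ge n^{-3}$, then $\log N\le C\log(e/\bar\sigma)$, and Lemma \ref{lem:hide} below gives a prior with $\E_0L^2\le1+Cn\eps^2$. This tends to $1$ because $\omega\to\infty$.

If $\sigma<n^{-3}$, let $N$ be the power of two in $[n^3,2n^3)$. By Lemma \ref{lem:round} we may replace $Q^0$ with its average over the cells of side $1/N$. A cell on which $|t_2-t_1|\ge u$ has mass at most $CN^{-1}\exp(-N^2u^2/32)$. This follows from \eqref{gaussband}, or directly if $\sigma=0$. So the averaged distribution satisfies \eqref{band}, and Lemma \ref{lem:hide} applies again.

In both cases the null distribution and the main component are the same uniform distribution. Applying quantile functions turns it into any prescribed $P$.
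\end{proof}

The prior is built from the following random curve. Let $N=2^J$ and $\delta_0,\dots,\delta_J>0$. Let $W_0,\dots,W_J$ be centered Gaussian processes with covariance $e^{-|s-t|}$, and let $V$ be uniform on $[N,2N]$, all independent. Define
\begin{equation}\label{curve}
f(t):=\int_0^t\sum_{j=0}^J\delta_jW_j(x/2^j)\,dx,\qquad \Gamma(t):=V+t+f(t).
\end{equation}
Integers $1\le t_1<\dots<t_m\le N$ determine gaps $G_i=[t_i,t_{i+1}]$ of lengths $g_i$. Arrange the gaps in a binary tree. The root is the leftmost longest gap, and its two subtrees are built in the same way from the gaps to its left and to its right. Let $h_i\ge g_i$ be the length of the parent of $G_i$, with $h_i=N$ for the root. The next lemma is an estimate of local nondeterminism type \cite{berman}.

\begin{lem}\label{lem:curve}
The density of $(\Gamma(t_1),\dots,\Gamma(t_m))$ is at most
\[
\frac1N\prod_{i=1}^{m-1}\frac{C}{g_i\,v(g_i,h_i)},\qquad\text{where}\quad v(g,h)^2:=\sum_{j:\ g/2<2^j\le h}\delta_j^2.
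\]
\end{lem}

\begin{proof}
The offset $V$ gives the factor $1/N$, so it remains to bound the density of the Gaussian increments of $f$ over the gaps. List the gaps by increasing depth in the tree. It suffices to show that the increment over $G_i$ has conditional variance at least $c\,g_i^2v(g_i,h_i)^2$ given the increments over all gaps outside its subtree.

That variance is the minimum of $\Var\int uf'$ over $u=\mathbb I_{G_i}-\sum_ka_k\mathbb I_{G_k}$, with $k$ ranging outside the subtree. Since the $W_j$ are independent, it is enough to prove that, for any such $u$,
\begin{equation}\label{onescale}
\Var\int u(x)W_j(x/s)\,dx\ge c\,g_i^2\qquad\text{when }s=2^j\in(g_i/2,h_i].
\end{equation}

The subtree of $G_i$ is a run of consecutive gaps. The gaps that flank this run, when they exist, are ancestors of $G_i$ and so have length at least $s$. Hence $b_0(x):=(1-\mathrm{dist}(x,G_i)/s)_+$ vanishes on every gap outside the run except the flanking ones. Its integral over each of those is at most $s/2$. Inside each flanking gap, subtract from $b_0$ a tent function with base $s$ and height at most $1$ that cancels this integral.

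The resulting function $b$ equals $1$ on $G_i$ and integrates to $0$ over each gap outside the subtree. Thus $\int ub=g_i$. Also $|b|\le1$, $|b'|\le3/s$, and the support of $b$ has measure at most $6s$. The covariance $e^{-|x|/s}$ has Fourier transform $2s/(1+s^2\xi^2)$, so the Parseval and Cauchy--Schwarz inequalities give
\[
g_i^2=\Big(\int ub\Big)^2\le\frac12\int\big(b^2/s+s\,b'^2\big)\cdot\Var\int u(x)W_j(x/s)\,dx .
\]
The first factor on the right is at most $30$, which proves \eqref{onescale}.
\end{proof}

We say that a map is {\em increasing} if it acts on each coordinate by a strictly increasing function. Such maps preserve both the copula and the continuity of the marginals.

\begin{lem}\label{lem:hide}
Let $D\ge2$ and $N=2^J$. Let $P$ be uniform on $[0,N]\times[0,4N]^{D-1}$, and let $Q^0$ be a distribution on $[0,1]^D$ whose density is at most \eqref{band}. Put $\Lambda=J+1$ if $D=2$, and $\Lambda=1$ if $D\ge3$. There is a random increasing map such that, with $Q$ the image of $Q^0$, the likelihood ratio for $P$ against $(1-\eps)P+\eps Q$ satisfies
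\[
\E_0L^2\le1+Cn\eps^2\qquad\text{whenever}\qquad n\eps^2N^{D-2}\Lambda\le c.
\]
\end{lem}

\begin{proof}
\step{The prior.}
Take $\delta_j=c_0/\sqrt{J+1}$ if $D=2$, and $\delta_j=c_0/(j+1)$ if $D\ge3$. In both cases $\sum_j\delta_j^2\le2c_0^2$. Let $(f_l,\Gamma_l)$, $l=2,\dots,D$, be independent copies of \eqref{curve}, and write $\Gamma=(\Gamma_2,\dots,\Gamma_D)$. These curves need not be increasing, and we repair them by Lipschitz truncation \cite[Sec 6.6]{EG}.

Let $\cG$ be the set of $t\in\{0,\dots,N\}$ such that
\[
|f_l(t')-f_l(t)|\le|t'-t|/2\qquad\text{for all }t'\in\{0,\dots,N\}\text{ and all }l.
\]
By the weak-type Hardy--Littlewood inequality, the number of points outside $\cG$ is at most $C\sum_{l,t}|f_l(t)-f_l(t-1)|$. The mean of this bound is at most $Cc_0N$. We fix $c_0$ so small that $|\cG|\ge N/2$ with probability at least $1/2$, and we condition on that event.

Let $\tilde\Gamma_l$ be the linear interpolation of $\Gamma_l$ between the points of $\cG$, extended with slope $1$ beyond them. It has slopes in $[1/2,3/2]$ and maps $[0,N]$ into $[0,4N]$. To put little mass far from $\cG$, define
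\[
w(x):=1+\mathrm{dist}(x,\cG),\qquad \nu(x):=\int_0^x\frac{dy}{w(y)},
\]
and note that $N/6\le\nu(N)\le N$. The increasing map sends $t\in[0,1]^D$ to $x$, where
\[
s_l=\nu^{-1}(\nu(N)t_l),\qquad x_1=s_1,\qquad x_l=\tilde\Gamma_l(s_l)\quad(l\ge2).
\]

\step{A pointwise bound.}
Let $u=\max_l|\nu(s_l)-\nu(s_1)|$. Since $w$ is $1$-Lipschitz, we have $w(s_l)\ge w(s_1)e^{-u}$ and $w(s_1)+|s_l-s_1|\le w(s_1)e^u$. By \eqref{band}, the density of $(s_1,\dots,s_D)$ is therefore at most
\[
\frac CN\,\frac{e^{-2Du}}{\prod_lw(s_l)}\le\frac CN\big(w(s_1)e^u\big)^{-D}\le\frac CN\big(w(s_1)+\max_l|s_l-s_1|\big)^{-D}.
\]
Comparing with the point of $\cG$ nearest to $x_1$ gives $|\tilde\Gamma_l(x_1)-\Gamma_l(\lceil x_1\rceil)|\le3w(x_1)$. So $|x_l-\Gamma_l(\lceil x_1\rceil)|\le3w(s_1)+\frac32|s_l-s_1|$. We conclude that the density of $Q$ satisfies
\[
q_\Gamma(x)\le\frac CN\,k\big((x_2,\dots,x_D)-\Gamma(\lceil x_1\rceil)\big),\qquad k(y):=(1+|y|)^{-D}.
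\]
This bound involves only the unrepaired curve. The function $k$ is integrable on $\mathbb R^{D-1}$, and $k*k\le Ck$.

\step{The second moment.}
Let $\ell_\Gamma=dQ/dP$, and let $\Gamma'$ be an independent draw from the prior. The pointwise bound gives
\[
\int\ell_\Gamma\ell_{\Gamma'}\,dP\le CN^{D-2}\sum_{t=1}^Nk(\Gamma(t)-\Gamma'(t)).
\]
Put $\kappa=n\eps^2N^{D-2}\le1$. Since $0\le k\le1$,
\[
\E_0L^2=\E\Big(1+\eps^2\Big(\int\ell_\Gamma\ell_{\Gamma'}\,dP-1\Big)\Big)^n\le\E\prod_{t=1}^N\big(1+C\kappa\,k(\Gamma(t)-\Gamma'(t))\big).
\]
Expand the product and hold $\Gamma'$ fixed. Removing the conditioning on $\Gamma$ costs a factor of $2$. Lemma \ref{lem:curve} and the integrability of $k$ then yield
\begin{equation}\label{expansion}
\E_0L^2\le1+2\sum_{m\ge1}(C\kappa)^m\sum_{t_1<\dots<t_m}N^{1-D}\prod_{i=1}^{m-1}\big(g_i\,v(g_i,h_i)\big)^{1-D}.
\end{equation}

We claim that $\sum_{g\le h}(g\,v(g,h))^{1-D}\le C\Lambda$ for all $h\le N$. If $D\ge3$, this follows from $v(g,h)\ge c_0/(1+\log_2g)$. If $D=2$, then
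\[
v(g,h)^2=\frac{c_0^2}{J+1}\big(\lfloor\log_2h\rfloor-\lfloor\log_2g\rfloor+1\big).
\]
Grouping the terms by $\lfloor\log_2g\rfloor$ bounds the sum by $c_0^{-1}\sqrt{J+1}\sum_{i\le J+1}i^{-1/2}\le C(J+1)$, as claimed.

In \eqref{expansion} there are at most $N$ values of $t_1$ and at most $4^{m-1}$ shapes for the tree. For each shape, sum over the gap lengths starting from the leaves, and apply the claim at each step. This gives
\[
\E_0L^2\le1+C\kappa N^{2-D}\sum_{m\ge1}(C\kappa\Lambda)^{m-1}\le1+Cn\eps^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:round}
Let $Q^0$ be a distribution on $[0,1]^D$ with marginal densities at most $C$, and divide $[0,1]$ into $N\ge n^3$ equal bins. Let $\bar Q^0$ be obtained by replacing some specified coordinates with independent uniform points in the same bins. There is a random increasing map, which fixes the other coordinates, such that the image of any $k\le n$ iid draws from $Q^0$ is within $C/n$ in total variation of $k$ iid draws from $\bar Q^0$.
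\end{lem}

\begin{proof}
In each specified coordinate, map each bin affinely onto a subinterval of itself of relative length $1/N$. Place the subintervals uniformly and independently. Except with probability $Cn^2/N$, no two draws share a bin in any coordinate. In that case, given the draws, the transformed coordinates are independent, and each is within $1/N$ in total variation of the uniform distribution on its bin.
\end{proof}

\subsection{The rectangle test}
For a distribution $R$ on the plane, let
\[
\Delta(R):=\sup_{A,B\text{ intervals}}|R(A\times B)-R_1(A)R_2(B)|.
\]
Let $\hat R$ be the empirical distribution of $m$ iid draws from $R$. Kiefer's inequality \cite{kiefer} states that the empirical and true distribution functions are uniformly within $t/\sqrt m$ except with probability $Ce^{-t^2}$. It follows that
\begin{equation}\label{kiefer}
\P\big(\sqrt m\,|\Delta(\hat R)-\Delta(R)|\ge t\big)\le Ce^{-ct^2}.
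\end{equation}
The rectangle test rejects when $\sqrt n\,\Delta(\hat H)>t$. It depends only on the ranks.

We measure how far $Q$ is from monotone by a version of Spearman's footrule. In any dimension, let $U$ be drawn from the copula of $Q$, and set
\[
\phi(Q):=\max_l\E|U_l-U_1|.
\]
For the Gaussian copula, $\phi(Q)\le\sigma$. Given at most $N$ points of $[0,1]$, the probability that one of them separates $U_l$ from $U_1$ is at most
\begin{equation}\label{separate}
\inf_{s>0}\big(\phi(Q)/s+2Ns\big)\le3\sqrt{N\phi(Q)}.
\end{equation}

\begin{prp}\label{prp:rect}
In the bivariate model, $\Delta(H)\ge c\eps\rho^2$. For any $Q$ with continuous marginals and $\phi(Q)\le c$, we have $\Delta(H)\ge c\eps$. Consequently, for fixed $t$, the power of the rectangle test tends to $1$ uniformly when $n\eps^2\rho^4\to\infty$ in the first case, and when $n\eps^2\to\infty$ in the second.
\end{prp}

\begin{proof}
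Suppose that $R$ is the sum of a product measure and a measure $M$. For any intervals $A_1,A_2,A_3$ and $B_1,B_2,B_3$, we claim that
\begin{equation}\label{rank}
\Delta(R)\ge\tfrac13\,s_{\min}\big[M(A_i\times B_j)\big]_{i,j},
\end{equation}
where $s_{\min}$ is the smallest singular value. Indeed, this matrix differs from $[R(A_i\times B_j)-R_1(A_i)R_2(B_j)]_{i,j}$ by a matrix of rank at most two. So the two agree on some unit vector, and the second has norm at most $3\Delta(R)$.

Take $M=\eps Q$. For the Gaussian copula, use the intervals corresponding to $(-\infty,-1]$, $(-1,1]$ and $(1,\infty)$ on the normal scale. By Mehler's formula, the matrix of $Q$-masses is $\sum_k\rho^kv_kv_k^\top$, where $v_k$ lists the Gaussian integrals of the $k$th normalized Hermite polynomial over the three intervals. Now $v_0$ has positive entries, while $v_1$ and $v_2$ are nonzero multiples of $(-1,0,1)$ and $(1,-2,1)$. These vectors are linearly independent, so the smallest eigenvalue is at least $c\rho^2$.

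In the second case, cut each axis at the terciles of $Q$. By \eqref{separate}, the matrix is $\frac13\mathrm I+O(\sqrt{\phi(Q)})$. The statement about power follows from \eqref{kiefer}.
\end{proof}

\subsection{The chain test}
The test has an integer parameter $d\ge1$. Set
\[
r=64^d,\qquad N=r^{12},\qquad\text{and require}\quad N^3\le n.
\]
Use the first $n_1=\lfloor n/2\rfloor$ observations to cut each axis at the order statistics of ranks $\lfloor an_1/N\rfloor$, $a=1,\dots,N-1$. This gives intervals $A_1,\dots,A_N$ and $B_1,\dots,B_N$. They define $2N$ strips and $N^2$ cells $p=(a,b)$. Group the cells into $r\times r$ blocks.

Draw $n_2$ from the Poisson distribution with mean $n/4$, and place the next $n_2$ observations in the grid. (If $n_2>n/2$, do not reject.) Let $\lambda=n/(4N^2)\ge1$, and let $\xi_p$ be the count in cell $p$, minus $\lambda$, divided by $\sqrt\lambda$. Define $K(a,b)=1/(a+b)$ if $a,b\ge0$ and $a+b>0$, and $K=0$ otherwise. For a block $\cB$, let
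\[
T_\cB(\xi):=\sum_{p_0,\dots,p_d\in\cB}\ \prod_{i=0}^d\xi_{p_i}\prod_{i=1}^dK(p_i-p_{i-1}).
\]
This is a multilinear polynomial, and it can be computed with $d$ convolutions. The chain test of order $d$ rejects if any of the following occurs:
\begin{itemize}
\item[(i)] some strip contains $n'\ge1$ points whose empirical distribution $\hat R$ has $\sqrt{n'}\,\Delta(\hat R)>r$;
\item[(ii)] some cell has $\xi_p>r^{1/4}$;
\item[(iii)] some block has $|T_\cB(\xi)|>\tau:=N^4(4\log r)^{d/2}$.
\end{itemize}
Rule (iii) is the main one. The other two deal with a component that concentrates in a strip or in a cell. The test uses the data only through the ranks.

\begin{prp}\label{prp:chain}
The chain test of order $d$ has probability of Type I error at most $C2^{-d}$. There is a constant $C_1$ such that its probability of Type II error is also at most $C2^{-d}$ whenever $Q$ has continuous marginals, $\phi(Q)\le N^{-5}$, and $C_1/d\le n\eps^2\le r^2$.
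\end{prp}

\begin{proof}
We may assume that $d$ is large. We may also ignore the event $n_2>n/2$, which has probability at most $e^{-cn}$. Each of $H_1(A_a)$ and $H_2(B_b)$ is distributed as the $j$th smallest of $n_1$ uniform variables, with $j=n_1/N+O(1)$. By Chernoff's bound for the binomial distribution,
\begin{equation}\label{grid}
|NH_1(A_a)-1|\le\eta\quad\text{and}\quad|NH_2(B_b)-1|\le\eta\quad\text{for all }a,b,\qquad\eta:=N^{3/4}/\sqrt n,
\end{equation}
except with probability $CNe^{-c\sqrt N}$. We condition on a grid for which \eqref{grid} holds. The counts are then independent Poisson variables. Note that $\sqrt\lambda\,\eta\le r^{-3}$. We will use that the divergence of Poisson$(\lambda')$ from Poisson$(\lambda'')$ satisfies
\begin{equation}\label{poisson}
1+\chi^2=\exp\big((\lambda'-\lambda'')^2/\lambda''\big).
\end{equation}

\step{Under the null hypothesis.}
The points in a strip come from a product distribution, so (i) has probability at most $CNe^{-cr^2}$ by \eqref{kiefer}. By \eqref{grid}, $\E\xi_p=O(r^{-3})$. Hence $\E e^{\xi_p}\le C$, and (ii) has probability at most $CN^2\exp(-r^{1/4})$.

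For (iii), suppose first that all counts in $\cB$ have mean exactly $\lambda$. Distinct monomials are then orthonormal, and
\[
\E T_\cB^2\le r^2\Big(\sum_{u=1}^{2r}\frac{u+1}{u^2}\Big)^d\le r^2(4\log r)^d.
\]
So $|T_\cB|>\tau$ has probability at most $r^2N^{-8}$. By \eqref{poisson}, the actual law of the block has $1+\chi^2\le2$ relative to this one. By the Cauchy--Schwarz inequality, the actual probability is at most $2rN^{-4}$. A union bound over the blocks completes this part.

\step{Under the alternative hypothesis.}
Let $\mu=\sqrt n\,\eps/2$. Taking $C_1\ge4$, we have $d^{-1/2}\le\mu\le r$. There are three cases.

\step{Case 1: some strip has $Q$-mass $\theta>r^{-3}$.}
By symmetry, let it be the strip over $A_a$. Cut $A_a$ into three intervals of equal $Q_1$-mass, and take on the second axis the intervals with the same quantiles under $Q_2$. By \eqref{separate}, the matrix of $Q$-masses is $\frac\theta3\mathrm I+O(N^{-5/2})$. The conditional distribution $R$ in the strip is a product measure plus the restriction of $\eps Q/H_1(A_a)$. So \eqref{rank} gives $\Delta(R)\ge c\eps\theta N$. The strip holds $n'\ge cn/N$ points except with probability $e^{-cn/N}$, and then
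\[
\sqrt{n'}\,\Delta(R)\ge c\mu\theta\sqrt N\ge c\mu r^3\ge2r.
\]
By \eqref{kiefer}, rule (i) then rejects except with probability $Ce^{-cr^2}$.

\medskip
From now on every strip has $Q$-mass at most $r^{-3}$. Then
\[
(1-\eps)P_1(A_a)=H_1(A_a)-\eps Q_1(A_a)=N^{-1}\big(1+O(\eta+N\eps r^{-3})\big),
\]
and likewise on the second axis. The error term is small, and $\sqrt\lambda\,N\eps=\mu$. So the main component contributes $\lambda+O(\sqrt\lambda\,r^{-2})$ to the mean count of each cell.

For $s\in(0,N)$, let $p(s)$ be the cell containing $(Q_1^{-1}(s/N),Q_2^{-1}(s/N))$. This path is nondecreasing in both coordinates, and we think of $s$ as time. Let $\theta_p$ be the time it spends in cell $p$. By \eqref{separate}, $Q(p)=\theta_p/N+O(N^{-2})$. Altogether,
\begin{equation}\label{means}
\E\xi_p=m_p+O(r^{-2}),\qquad m_p:=\mu\,\theta_p\ge0.
\end{equation}

\step{Case 2: some cell has $\theta_p\ge r^{1/3}$.}
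Then $\E\xi_p\ge2r^{1/4}$ and $\Var\xi_p\le1+\E\xi_p$. By Chebyshev's inequality, rule (ii) rejects except with probability $Cr^{-1/4}$.

\step{Case 3: every cell has $\theta_p<r^{1/3}$.}
The path meets at most $2N/r$ blocks and spends time at most $2r^{4/3}$ in each. Call a block good if the path spends time at least $r/4$ in it. The other blocks account for time at most $N/2$, so there are at least $N/(4r^{4/3})\ge r$ good blocks. Fix $r$ of them.

By \eqref{poisson} and \eqref{means}, we may assume that $\E\xi_p=m_p$ exactly on their $r^3$ cells, at a cost of $O(r^{-1/2})$ in total variation. By multilinearity, $\E T_\cB(\xi)=T_\cB(m)$. We now bound this from below.

Let $I$ be a time interval of length $r/4$ spent in $\cB$, and let $z(s)$ be the sum of the coordinates of $p(s)$. Draw $s_0$ uniformly from the first half of $I$. Let $s_i=s_{i-1}+h_i$, where $h_1,\dots,h_d$ are independent with density $3/(h\log r)$ on $[r^{1/3},r^{2/3}]$. All the $s_i$ lie in $I$, because $dr^{2/3}\le r/8$. Consecutive ones lie in distinct cells, because $\theta_p<r^{1/3}$. Dropping nonnegative terms,
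\begin{align*}
T_\cB(m)&\ge\mu^{d+1}\int_{I^{d+1}}\prod_{i=1}^dK\big(p(s_i)-p(s_{i-1})\big)\,ds_0\cdots ds_d\\
&\ge\mu^{d+1}\,\frac r8\Big(\frac{\log r}3\Big)^d\E\prod_{i=1}^d\frac1{Y_i},\qquad Y_i:=\frac{z(s_i)-z(s_{i-1})}{h_i}.
\end{align*}
Given $h_1,\dots,h_d$, the time $s_{i-1}$ is uniform on an interval of length $r/8$. The function $z$ varies by at most $2r$ on $I$, so the integral of $z(s+h_i)-z(s)$ over that interval is at most $2rh_i$. Hence $\E Y_i\le16$. Two applications of Jensen's inequality give
\[
\E\prod_iY_i^{-1}\ge\exp\Big(-\sum_i\E\log Y_i\Big)\ge16^{-d}.
\]
Since $\mu r\ge8$, we obtain $T_\cB(m)\ge(\mu\log r/48)^d$. Recall that $\tau=(2\cdot64^{48}\sqrt{\log r})^d$, and that $\mu^2\log r\ge C_1$. So $T_\cB(m)\ge2\tau$ if $C_1$ is a large enough constant.

Under the alternative, the variance of $T_\cB$ may be large, but we do not need to bound it. We have $\E T_\cB^2\ge4\tau^2$. A standardized Poisson variable with parameter at least $1$ satisfies the conditions of Lemma \ref{lem:bonami} below. So the Paley--Zygmund inequality gives
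\[
\P(|T_\cB|>\tau)\ge\P\big(T_\cB^2>\tfrac14\E T_\cB^2\big)\ge\tfrac9{16}\,16^{-(d+1)}.
\]
The $r=64^d$ chosen blocks are independent. Hence rule (iii) rejects except with probability $\exp(-c4^d)$.
\end{proof}

The following is a form of Bonami's lemma \cite[Ch 9]{odonnell}.

\begin{lem}\label{lem:bonami}
Let $T$ be a multilinear polynomial of degree at most $k$ in independent variables $\zeta_i$ with $\E\zeta_i=0$, $\E\zeta_i^2=1$, $|\E\zeta_i^3|\le1$ and $\E\zeta_i^4\le4$. Then $\E T^4\le16^k(\E T^2)^2$.
\end{lem}

\begin{proof}
We use induction on the number of variables. Write $T=A+\zeta_1B$, where $A$ and $B$ do not involve $\zeta_1$ and $B$ has degree at most $k-1$. Since $4|AB^3|\le2A^2B^2+2B^4$,
\[
\E T^4\le\E A^4+8\E A^2B^2+6\E B^4.
\]
By the Cauchy--Schwarz inequality and the induction hypothesis, this is at most $16^k(\E A^2+\E B^2)^2$.
\end{proof}

We can now match Theorem \ref{thm:lower}.

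\begin{thm}\label{thm:upper}
For each $\alpha\in(0,1)$ there is a randomized rank test of level $\alpha$, depending only on $n$ and $\alpha$, whose probability of Type II error tends to zero uniformly in each of the following settings:
\begin{enumerate}
\item the bivariate model, when $n\eps^2\omega\to\infty$;
\item model \eqref{model} with any $Q$ that has continuous marginals and $\phi(Q)\le s$, when $s\to0$ and $n\eps^2\log\big(e/(s\vee n^{-1/2})\big)\ge C$.
\end{enumerate}
The constant $C$ does not depend on $\alpha$.
\end{thm}

\begin{proof}
Reject if the rectangle test with threshold $t$ rejects, or if the chain test of some admissible order $d\ge d_0$ rejects. By \eqref{kiefer} and Proposition \ref{prp:chain}, the level is at most $\alpha$ when $t$ and $d_0$ are large enough.

In (b), let $d$ be the largest order with $N^3\le n$ and $N^5s\le1$. Then $d\to\infty$ and $d\asymp\log(e/(s\vee n^{-1/2}))$, so that $n\eps^2\ge C_1/d$ if $C$ is large enough. If $n\eps^2\le r^2$, Proposition \ref{prp:chain} applies. Otherwise $n\eps^2>r^2\to\infty$, and Proposition \ref{prp:rect} applies.

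In (a), pass to subsequences. If $\rho$ stays away from $1$, then $n\eps^2\rho^4\to\infty$ and Proposition \ref{prp:rect} applies. If $\rho\to1$, use (b) with $s=\sigma$.
\end{proof}

\begin{rem}
Since $\alpha$ is arbitrary, the minimax risk tends to zero in both settings. The class in (b) contains the Gaussian copula with $\sigma=s$. So by Theorem \ref{thm:lower}, the condition in (b) is optimal up to the constant.
\end{rem}

\section{Multivariate Model}
We now turn to dimension $D$. In a grid with $N$ intervals per axis, the squared standardized shift in a cell on the curve is about $n\eps^2N^{D-2}$. When $D\ge3$, the finest useful scale therefore dominates.

\subsection{The likelihood ratio test}
\begin{thm}\label{thm:lowerD}
There is a constant $c>0$, depending only on $D$, such that every test is asymptotically powerless in each of the following settings, even if $P$ is known:
\begin{enumerate}
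\item $D\ge3$, $Q$ has the equicorrelated Gaussian copula, $\rho\to1$, and $n\eps^2\le c\,\sigma^{D-2}$;
\item $D\ge2$, $Q$ has any known copula, possibly depending on $n$, and $n\eps^{D/(D-1)}\log^2n\le c$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from \eqref{band} and Lemma \ref{lem:hide}. For part (b) we truncate the likelihood ratio.

\step{The prior.}
Let $N=2^J\in[n^3,2n^3)$, and take all $\delta_j$ equal to $\delta=1/(4(J+1))$ in \eqref{curve}. The unit increments of $f$ have variance at most $1/(16(J+1))$. By a union bound, they all lie in $[-1/2,1/2]$ with probability at least $1/2$. Let $\Gamma_2,\dots,\Gamma_D$ be independent copies of $\Gamma$ conditioned on this event. Their unit increments lie in $[1/2,3/2]$.

Let $P$ be uniform on $[0,1]\times[0,4N]^{D-1}$. Draw $U$ from the copula, let $B_l=\lceil NU_l\rceil$, and set
\[
X_1=U_1,\qquad X_l=\Gamma_l(B_l)+\zeta_l\quad(l\ge2),
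\]
with the $\zeta_l$ independent and uniform on $[0,1/2]$. The law of $X$ is an increasing image of the distribution $\bar Q^0$ of Lemma \ref{lem:round}, with $Q^0$ the copula. So it suffices to prove the result with this law as $Q$. Its density relative to $P$ is
\[
\ell_\Gamma(x)=\sum_{b_2,\dots,b_D}\P(B_2=b_2,\dots,B_D=b_D\mid U_1=x_1)\prod_{l=2}^D8N\,\IND{0\le x_l-\Gamma_l(b_l)\le1/2}.
\]

\step{A conditional bound.}
Under the alternative, let $I$ index the contaminated observations $X^i$, with bins $B^i_l$. Let $\mathcal F$ be generated by $I$ and by these observations and bins. Write $\E'$ for the expectation over an independent draw $\Gamma'$ from the prior. Integrating out the other observations gives
\[
\E_1[L\mid\mathcal F]\le\sum_{S\subset I}\eps^{|S|}\,\E'\prod_{i\in S}\ell_{\Gamma'}(X^i).
\]
Let $\cE_0$ be the event that $|B^i_l-B^{i'}_l|\ge3$ for all distinct $i,i'\in I$ and all $l\ge2$. Its probability tends to $1$.

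Work on $\cE_0$, and fix $l$ and a set $S$ of size $m\ge1$. Let $g_1,\dots,g_{m-1}$ be the gaps between the sorted values $B^i_l$, $i\in S$. Suppose that integers $b^i$ satisfy $0\le X^i_l-\Gamma'_l(b^i)\le1/2$ for all $i\in S$. By the bounds on the increments, the $b^i$ are distinct, they are in the same order as the $B^i_l$, and their gaps are at least $g_1/8,\dots,g_{m-1}/8$. Lemma \ref{lem:curve}, with $v\ge\delta$, then bounds the probability of this event, whatever the $b^i$ are. We obtain
\[
\E'\prod_{i\in S}\ell_{\Gamma'}(X^i)\le\prod_{l=2}^Dw_l(S),\qquad w_l(S):=C^m\prod_{k=1}^{m-1}\frac N{\delta g_k}.
\]
All terms are nonnegative, so on $\cE_0$,
\[
\E_1[L\mid\mathcal F]\le1+\prod_{l=2}^DY_l,\qquad Y_l:=\sum_{\emptyset\ne S\subset I}\eps^{|S|/(D-1)}w_l(S).
\]
Each $Y_l$ involves a single coordinate, in which the bins are iid uniform. Its distribution therefore does not depend on the copula.

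Put $\kappa=n\eps^{D/(D-1)}$. The expected number of subsets of $I$ of size $m$ is at most $(n\eps)^m/m!$. Summing over the smallest bin and the gaps,
\[
\E_1\big[Y_l\,\mathbb I_{\cE_0}\big]\le\sum_{m\ge1}(C\kappa)^m\Big(\frac{1+\log N}{\delta}\Big)^{m-1}\le C\kappa,
\]
provided that $\kappa\log^2n\le c$.

\step{Truncation.}
Let $\cE=\cE_0\cap\{\max_lY_l\le\sqrt\kappa\}$. Since $\kappa\to0$, we have $\P_1(\cE)\to1$. Define $\bar L=L\cdot\P_1(\cE\mid\text{data})\le L$. Then $\E_0\bar L=\P_1(\cE)\to1$, and
\[
\E_0\bar L^2\le\E_0[\bar LL]=\E_1[L\,\mathbb I_\cE]\le1+o(1).
\]
Hence $\E_0|L-1|\le\E_0|\bar L-1|+1-\E_0\bar L\to0$.
\end{proof}

\subsection{The path test}
Let $N$ be a power of two with $N^D\le n$. As before, use the first $n_1=\lfloor n/2\rfloor$ observations to cut each axis into $N$ intervals. Place all the remaining $n_2=n-n_1$ observations in the grid. Consider the paths of cells from $(1,\dots,1)$ to $(N,\dots,N)$ that increase one coordinate by $1$ at each step. There are at most $D^{DN}$ of them, and each has $N'=D(N-1)+1$ cells. The path test of resolution $N$ rejects if one of them contains more than
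\[
n_2N'N^{-D}+C_2\,b\quad\text{points},\qquad\text{where }b:=\sqrt{nN^{2-D}}\ge N
\]
and $C_2$ is a large constant depending on $D$. The best path can be found by dynamic programming.

\begin{thm}\label{thm:upperD}
Let $D\ge3$. For each $\alpha\in(0,1)$ there is a rank test of level $\alpha$, depending only on $n$, $D$ and $\alpha$, with the following property. If $s\to0$ and $n\eps^2\ge C(s\vee n^{-1/D})^{D-2}$, its probability of Type II error tends to zero, uniformly over $P$ and over all $Q$ with continuous marginals and $\phi(Q)\le s$. The constant $C$ depends only on $D$.
\end{thm}

\begin{proof}
At resolution $N$, the bound \eqref{grid} holds on every axis except with probability $CNe^{-c\sqrt N}$, and we condition on it. Note that $nN^{1-D}\eta\le b$ and $nN^{1-D}=b^2/N$.

\step{Under the null hypothesis.}
The count on a path is binomial with mean $n_2N'N^{-D}+O(b)$ and variance $O(b^2/N)$. For large $C_2$, Bernstein's inequality and $b\ge N$ show that it exceeds the threshold with probability at most $e^{-cC_2N}$. We fix $C_2$ so that the union bound over paths is at most $e^{-N}$. The test that combines all admissible resolutions $N\ge N_0$ then has level $\alpha$ if $N_0$ is large enough.

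\step{Under the alternative hypothesis.}
Let $N$ be the largest power of two with $N^D\le n$ and $36D^2Ns\le1$. Then $N\asymp1/(s\vee n^{-1/D})\to\infty$. The cells visited by the curve $u\mapsto(Q_l^{-1}(u))_{l\le D}$ all lie on one path $\pi$. By \eqref{separate}, $Q(\pi)\ge1-3D\sqrt{Ns}\ge1/2$.

Each interval $A$ on axis $l$ has $(1-\eps)P_l(A)\ge H_l(A)-\eps\ge(1-\eta-N\eps)/N$. So the main component gives each cell mass at least $N^{-D}(1-D\eta-DN\eps)$. Therefore
\[
H(\pi)\ge N'N^{-D}+\eps/2-D^2\eps N^{2-D}-D^2\eta N^{1-D}.
\]
Because $D\ge3$, the third term is eventually at most $\eps/4$ in absolute value. Thus the mean count on $\pi$ is $n_2N'N^{-D}+e$, with $e\ge n\eps/8-D^2b$. Since $n\eps/b=(n\eps^2N^{D-2})^{1/2}$, we have $e\ge2C_2b$ if $C$ is large enough. The variance of the count is at most $Db^2/N+e$. By Chebyshev's inequality, the test rejects except with probability $O(1/N)$.
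\end{proof}

Taking $s=\sigma$ and comparing with Theorem \ref{thm:lowerD} gives the boundary \eqref{boundaryD}. When $n^{-1/D}\le\sigma\to0$, the two bounds match up to a constant, and the threshold is $n\eps^2\asymp\sigma^{D-2}$.

\section{Discussion}
\paragraph{Constants and finite samples}
Under strong dependence we have located the transition only up to a constant factor, and we do not know whether a sharp constant exists. The constants in the chain test are very large. It serves to identify the rate, and a practical version would need to be tuned and calibrated by permutation.

\paragraph{The remaining logarithm}
When $D\ge3$ and $\sigma\ll n^{-1/D}$, our bounds on $\eps$ differ by a factor of at most $(\log n)^{2(D-1)/D}$, up to a constant. When $D=2$, Theorem \ref{thm:lowerD} shows that no copula is detectable below order $n^{-1/2}/\log n$, while monotone dependence is detectable at order $(n\log n)^{-1/2}$. We do not know whether some other copula does better than the monotone one within this range.

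\paragraph{What the lower bounds use}
Our priors rely on the freedom to choose the marginals of $Q$. They therefore do not bear on the conjecture in \cite{AHV} about rank tests when the marginals are shared. The prior of Lemma \ref{lem:hide} also puts less mass where the curve has been repaired, so it does not apply to the lattice problem of \cite{ACHZ}, where the signal is constant along the path. It would be useful to know how much of the bivariate sparse regime returns under intermediate assumptions, such as smoothness of the maps $Q_l\circ P_l^{-1}$.

\end{document}
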